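# Exact Parametric Correlations of Conductance Peaks in Quantum Dots under an Arbitrary Perturbation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the parametric correlator of Coulomb blockade peak heights exactly within the circular ensembles. The result holds for arbitrary leads and for a perturbation of any rank and strength, with or without time-reversal symmetry. It rests on an identity that expresses every moment of the eigenfunction overlap through level displacements in the presence of two auxiliary point scatterers. The correlator is built from a Fredholm determinant in the unitary case, and from the limit of an explicit Coulomb-gas sum in the orthogonal case. Extended perturbations share a one-parameter curve, previously known from fits to simulations. Each local scatterer adds its phase shift as a further parameter.

---

A quantum dot joined to two leads by tunnel barriers conducts only near gate voltages at which two charge states are degenerate. When the thermal energy lies between the level width and the mean spacing $\Delta$, each of these Coulomb blockade peaks is carried by one level. Its height is [1]

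$$G\propto\frac{\Gamma^l\Gamma^r}{\Gamma^l+\Gamma^r},\tag{1}$$

where $\Gamma^{l}$ and $\Gamma^{r}$ are sums of squared amplitudes of the eigenfunction in the channels of the two leads. In a chaotic dot these amplitudes obey random-matrix statistics [2], and a given peak fluctuates as a field or a gate is varied.

Alhassid and Attias [3] and Bruus, Lewenkopf and Mucciolo [4] studied the normalized correlator $c_G$ of the heights at two parameter values. They found its short-distance form by perturbation theory and the full curve by simulation. With the distance $x$ scaled by the rms level velocity [5], Ref. [3] fitted the curve by $(1+x^2/\alpha_\beta^2)^{-\beta}$, where $\beta=1$ with time-reversal symmetry and $\beta=2$ without it. This form has been used to analyze experiments [6]. The obstacle to an exact theory is that one level must be followed through many avoided crossings. Smolyarenko and Simons [7] overcame it for the *energies* in the unitary class, for extended and for local [8] perturbations. We know of no published solution for the peak *heights*, which involve the eigenfunctions.

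Here we give such a solution for both symmetry classes, any leads and any perturbation. The correlator is the series (4) in the moments of the eigenfunction overlap. Our main results are Eqs. (12) and (14), which reduce all these moments to the variance of the level displacement, and Eqs. (9)–(11), which evaluate that variance. The same formulas determine the full joint distribution of the two heights.

We describe the closed dot by an $N\times N$ matrix $U$ from the circular orthogonal or unitary ensemble. It may be viewed as a transfer operator [9] whose eigenphases $\theta_k$ are the levels. A perturbation with scattering matrix $S$ changes it to

$$U'=U^{1/2}SU^{1/2},\qquad S=Q\,{\rm diag}\big(e^{2i\delta_j^{(N)}}\big)\,Q^\dagger .\tag{2}$$

Here $Q$ is an independent Haar orthogonal or unitary matrix, so the perturbation is in generic position relative to the contacts. All our statements concern this model. Its agreement with the Gaussian ensembles on the scale $\Delta$ is the usual universality assumption, which we do not reprove.

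The real phases $\delta_j^{(N)}$ are arbitrary. A common shift does not affect the eigenfunctions, so we take their sum to be zero and order them by decreasing modulus. We put $b=\beta/2$ and assume that, as $N\to\infty$,

$$\delta_j^{(N)}\to\delta_j,\qquad \sum_j\big(\delta_j^{(N)}\big)^2\to b\pi^2x^2+\sum_j\delta_j^2<\infty .\tag{3}$$

Every sequence with a bounded sum of squares has such a subsequence. The squared scaled distance of Refs. [3,5] is $x^2+\sum\delta_j^2/b\pi^2$. An extended perturbation, such as the Gaussian one of Ref. [3], has all $\delta_j=0$. A point scatterer has $x=0$ and one nonzero $\delta_j$.

We can equally write $U=AA^T$, $U'=ASA^T$ for $\beta=1$, and $U=AB$, $U'=ASB$ for $\beta=2$. The choice of unitary factors is immaterial because $Q$ is Haar distributed. Hence the joint law of $(U,U')$ is invariant when both matrices undergo $U\to gUg^T$, or $U\to gUh$ for $\beta=2$, with $g,h$ unitary.

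The levels $\varepsilon_k=N\theta_k/2\pi$ are ordered and extended by $\varepsilon_{k+N}=\varepsilon_k+N$. Those of $U'$ are labelled by continuity along $S^\tau$, $0\le\tau\le1$. With $u_k,u'_k$ the eigenvectors, we define

$$D_n=\varepsilon'_{k+n}-\varepsilon_k,\qquad F_n={\rm Var}\,D_n,\qquad \mu_m(n)=\big\langle|u_k^\dagger u'_{k+n}|^{2m}\big\rangle .$$

All averages include an average over $k$.

At fixed overlap the pair $(u_k,u_k')$ is uniformly oriented. For $N\to\infty$ the two sets of channel amplitudes are therefore jointly Gaussian, with correlation coefficient $u_k^\dagger u_k'$ (compare Ref. [10]). Let $a_m$ be the fraction of ${\rm Var}\,G$ carried by Hermite polynomials of degree $2m$ in the amplitudes. Mehler's formula gives

$$c_G=\sum_{m\ge1}a_m\,\mu_m(0),\qquad a_m\ge0,\quad\sum_m a_m=1 .\tag{4}$$

The $a_m$ depend only on the leads. A symmetric dot has $a_1=1$, which is the known equality of the width and overlap correlators [11].

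To evaluate such coefficients we use the Laguerre integrals for a Gamma variable $X$ of shape $a$,

$$\langle X^pL_m^{a-1}(X)\rangle=\frac{\Gamma(a+p)}{\Gamma(a)}\frac{(-p)_m}{m!},\qquad\langle L_m^{a-1}(X)^2\rangle=\frac{(a)_m}{m!}.\tag{5}$$

For two equivalent single-channel leads $G\propto Xv(1-v)$, where $X$ has shape $\beta$ and $v$ is an independent Beta$(b,b)$ variable. The mean of $v(1-v)$ gives the term $m=1$. The remainder is proportional to $X^2J_2(v)\cdot X^{-1}$, with $J_2$ the second Jacobi polynomial. The functions $X^2J_2(v)L_{m-2}^{\beta+3}(X)$ have Hermite degree $2m$. Using (5) with $p=-1$ and $a=\beta+4$, we find

$$a_1=\frac{\beta(\beta+3)}{\beta^2+5\beta+2},\qquad a_m=(1-a_1)\,\frac{\beta+2}{\beta+3}\,\frac{(m-2)!}{(\beta+4)_{m-2}}\quad(m\ge2).\tag{6}$$

We now state the solution for $N\to\infty$. The perturbation enters only through the function

$$\psi(\kappa)=e^{-i\pi y\kappa-b\pi^2x^2\kappa^2/2}\prod_j\frac{e^{-i\kappa\delta_j}}{\cos\delta_j-i\kappa\sin\delta_j},\tag{7}$$

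where $y$ is an auxiliary energy difference. The cases $\cos\delta_j=0$ follow by continuity.

For integers $\lambda_1\ge\dots\ge\lambda_N$ put $\ell_i^0=b(N+1-2i)/2$, $\ell_i=\lambda_i+\ell_i^0$ and $\kappa_i=2\ell_i/bN$. Let $\kappa_i^0$ be the values at $\lambda=0$. For $0<\alpha<1$, $\alpha\neq\frac12$, define normalized weights

$$p_\lambda\propto\prod_{i<j}(\ell_i-\ell_j)^\beta\prod_i\frac{\Gamma(\ell_i-\ell_1^0-\alpha)^2}{\Gamma(\ell_i+\ell_1^0+1-\alpha)^2}.\tag{8}$$

The following limit exists, with powers continued along the real $\kappa$ axis:

$$Z(\alpha,y)=\lim_{N\to\infty}\sum_\lambda p_\lambda\prod_{i=1}^N\left[\frac{\psi(\kappa_i)}{\psi(\kappa_i^0)}\right]^b.\tag{9}$$

For $\beta=2$ it is a Fredholm determinant on $[-1,1]$:

$$\begin{aligned}Z&=\left[\frac{\psi(1)}{\psi(-1)}\right]^\alpha\det(1+K),\qquad K(p,q)=\frac{E(p)-E(q)}{(p-q)\,\psi(q)},\\ E(p)&=\frac{\sin^2\pi\alpha}{\pi^2}\,{\rm P}\!\!\int_{-\infty}^{\infty}\frac{\psi(\kappa)\,d\kappa}{\kappa-p}-\frac{\sin2\pi\alpha}{2\pi}\,\psi(p).\end{aligned}\tag{10}$$

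This is the kernel that Ref. [7] obtained from the Gaussian unitary ensemble. In both symmetry classes the displacement variance is

$$F_n=\int_{-\infty}^\infty dy\left\{\int_0^1d\alpha\,\frac{1-{\rm Re}\big[e^{2\pi i\alpha(y-n)}Z(\alpha,y)\big]}{2\sin^2\pi\alpha}-|y-n|\right\}.\tag{11}$$

The mean squared overlap, and hence the correlator of a symmetric dot, is

$$\mu_1(n)=\frac{\partial F_n}{\partial(x^2)} .\tag{12}$$

For the higher moments, let $t=\cot\chi$ and $t'=\cot\chi'$ with $0<\chi,\chi'<\pi$, and let $0\le s\le1$. Evaluate (11) after the substitution

$$\psi(\kappa)\to\frac{\psi(\kappa)\,e^{-i\kappa(\chi'-\chi)}}{(t+i\kappa)(t'-i\kappa)+s(1-\kappa^2)},\tag{13}$$

and denote by $F_n^{(m)}(t,t')$ the coefficient of $s^m$ in the result. Then for $m\ge2$

$$\mu_m(0)=-\frac{\pi^2m^2(m-1)^2(b)_m}{4\,m!}\lim_{L\to\infty}\sum_{|n|<L}(L-|n|)\iint_{\mathbb R^2}dt\,dt'\,F_n^{(m)}(t,t').\tag{14}$$

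The integrals converge absolutely. Stopping at a finite $L$ gives an error of at most $[\mu_1(L)+\mu_1(-L)]/2$. Since the squared overlap lies in $[0,1]$, these moments fix its distribution, and with it the joint distribution of the two peak heights.

We begin the derivation with the identity behind (14), which holds at finite $N$. Let $\xi$ be a Gaussian vector, real for $\beta=1$ and complex for $\beta=2$, with independent components of variance $1/N$. Let $R$ multiply the direction of $\xi$ by $e^{i\gamma}$ and act trivially on its complement, where $\cot(\gamma/2)=t/|\xi|^2$ and $0<\gamma<2\pi$. This is a point scatterer, which we use as a probe. The levels $\varepsilon_k(t)$ of $R^{1/2}UR^{1/2}$ solve

$$M(\varepsilon)\equiv\frac1N\sum_{j=1}^NW_j\cot\frac{\pi(\varepsilon-\varepsilon_j)}N=t,\qquad W_j=N|u_j^\dagger\xi|^2 .\tag{15}$$

On $(\varepsilon_k,\varepsilon_{k+1})$ the function $M$ decreases from $+\infty$ to $-\infty$, and $\varepsilon_k(t)$ is the root in this interval.

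Let $M_T$ be $M$ cut off at $\pm T$. Computing one area in two ways gives

$$\int_{-T}^T\varepsilon_k(t)\,dt-T(\varepsilon_k+\varepsilon_{k+1})=\int_{\varepsilon_k}^{\varepsilon_{k+1}}M_T(\varepsilon)\,d\varepsilon .\tag{16}$$

For large $T$ the cutoff acts within distances asymptotic to $W_k/\pi T$ and $W_{k+1}/\pi T$ from the two ends. These pieces contribute $(W_k-W_{k+1})/\pi$. Between them $M$ has the antiderivative $\pi^{-1}\sum_jW_j\ln|\sin(\pi(\varepsilon-\varepsilon_j)/N)|$, which is linear in the $W_j$. The only nonlinear dependence comes from the positions of the cutoffs.

Define $r_k(t)$ by subtracting from $\varepsilon_k(t)$ the quantity $\varepsilon_k+W_k/\pi t$ for $t>1$, $\varepsilon_{k+1}+W_{k+1}/\pi t$ for $t<-1$, and $\varepsilon_k$ otherwise. The terms in $\ln T$ then cancel in (16), and

$$\int_{-\infty}^\infty r_k(t)\,dt=\frac1\pi\big(W_{k+1}\ln W_{k+1}-W_k\ln W_k\big)+(\text{affine function of the }W_j).\tag{17}$$

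At fixed $U$, let $\Pi_m$ project functions of $\xi$ on Hermite degree $2m$. For $m\ge2$ it annihilates the affine term, which contains all the dependence on the spectrum. It also annihilates the subtractions, so $\Pi_mr_k=\Pi_m\varepsilon_k(t)$. What remains of (17) depends on just two eigenvectors.

To average (17) and let $N\to\infty$ we need the bound

$$\langle r_k(t)^2\rangle^{1/2}\le C(1+|t|)^{-4/3},\tag{18}$$

with $C$ independent of $N$. For fixed $\xi$ and $\gamma$ the probed matrix is again a member of the ensemble. Let $w_j$ be its intensities along $\xi/|\xi|$ and $\theta_j$ its eigenphases. Then

$$\frac{d\varepsilon_k}{d\gamma}=\frac{Nw_k}{2\pi},\qquad\frac{d^2\varepsilon_k}{d\gamma^2}=\frac{Nw_k}{2\pi}\sum_{j\ne k}w_j\cot\frac{\theta_k-\theta_j}2 .$$

The first derivative has bounded moments of every order.

For the second, measure phases from $\theta_k$. The other levels belong to a circular matrix $U_1$ of size $N-1$, weighted by $|\det(1-U_1)|^\beta$. The sum equals $(1-w_k)\cot\omega$, where $2\omega$ is the probe angle that brings a level of $U_1$ to zero phase, and $\omega$ is independent of $w_k$. A rotation by $\gamma$ preserves the unweighted ensemble and lowers $2\omega$ by $\gamma$. By the rank-one determinant formula it leaves $|\det(1-U_1)/\sin\omega|$ unchanged. Hence $\omega$ has density proportional to $|\sin\omega|^\beta$, and the second derivative has a bounded first absolute moment.

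The remainder of the linear Taylor approximation is thus $O(\gamma^2)$ in $L^1$ and $O(\gamma)$ in $L^4$. By Hölder's inequality it is $O(\gamma^{4/3})$ in $L^2$. Since $\gamma=2|\xi|^2/t+O(|\xi|^6/t^3)$, this proves (18) for $t>1$. Expansion about $\gamma=2\pi$ treats $t<-1$, and the bound on the first derivative treats $|t|\le1$.

Now apply a second probe $R'$ to $U'$, with parameter $t'$ and a vector $\xi'$ whose correlation coefficient with $\xi$ is $\sqrt s$. Let $F_n(t,t',s)$ be the variance of $\varepsilon'_{k+n}(t')-\varepsilon_k(t)$. Only the cross term depends on $s$, and Mehler's formula gives

$$F_n(t,t',s)=F_n(t,t',0)-2\sum_{m\ge1}s^m\big\langle\Pi_m\varepsilon_k(t)\;\Pi_m\varepsilon'_{k+n}(t')\big\rangle,\tag{19}$$

where the same vector $\xi$ appears in both factors.

The variable $bW_k$ is Gamma distributed with shape $b$. Differentiating (5) at $p=1$ gives $\langle W\ln W\,L_m^{b-1}(bW)\rangle=1/[m(m-1)]$ for $m\ge2$. Another use of Mehler's formula shows that, averaged over $\xi$,

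$$\big\langle\Pi_m(W_k\ln W_k)\,\Pi_m(W'_l\ln W'_l)\big\rangle=h_m|u_k^\dagger u'_l|^{2m},\qquad h_m=\frac{m!}{(b)_m\,m^2(m-1)^2}.$$

We integrate the coefficient of $s^m$ in (19) over $t$ and $t'$, as (18) permits, and insert (17) for each probe. The four resulting terms combine to

$$\iint dt\,dt'\,F_n^{(m)}(t,t')=\frac{2h_m}{\pi^2}\big[\mu_m(n+1)-2\mu_m(n)+\mu_m(n-1)\big],\qquad m\ge2.\tag{20}$$

For $m=1$ we take $t=t'$ large. The covariance of $W_k$ and $W'_l$ at $s=1$ is $|u_k^\dagger u_l'|^2/b$, so (18) and (19) give

$$F_n(t,t,0)-F_n(t,t,1)=\frac{2\mu_1(n)}{b\pi^2t^2}+O(t^{-7/3}).\tag{21}$$

The error is uniform in $N$ and in $S$.

The probes merely add two phase shifts to the perturbation. By the invariance of the pair $(U,U')$, the two probed spectra are distributed as those of $U$ and $U'P$, where $P=R^{-1/2}R'R^{-1/2}$. The matrix $P$ is isotropic and independent of $(U,U')$, so it acts as a second step of the form (2). Its two nontrivial eigenvalues are $e^{2i\delta_\pm}$. As $N\to\infty$, its determinant and trace give

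$$\delta_++\delta_-=\chi'-\chi,\qquad\cos(\delta_+-\delta_-)=\cos\chi\cos\chi'+(2s-1)\sin\chi\sin\chi' .$$

Appending these phases to (7) produces (13), up to a constant that cancels in $Z$.

We turn next to the level statistics. Let $\mathcal N(a)=\max\{k:\varepsilon_k\le a\}$ and $\nu(y)=\mathcal N'(a+y)-\mathcal N(a)$. The number of labels $k$ with $\varepsilon_k>a$ and $\varepsilon'_{k+n}\le a+y$ is $(\nu-n)_+$. Averaging over $a$ gives

$$\langle(\nu(y)-n)_+\rangle=\langle(y-D_n)_+\rangle,\tag{22}$$

and likewise for the negative parts. Since $\langle D_n\rangle=n$, we have $F_n=\int dy\,\{\langle|y-D_n|\rangle-|y-n|\}$. For an integer $j$,

$$|j|=\int_0^1d\alpha\,\frac{1-\cos2\pi\alpha j}{2\sin^2\pi\alpha}.$$

Together these give (11) at finite $N$, with $Z$ replaced by $Z_N=\langle e^{2\pi i\alpha(\nu(y)-y)}\rangle$.

Put $f(U)=\exp(i\alpha\sum_j\theta_j)$ with $0<\theta_j<2\pi$. Then $Z_N=\langle\overline{f(U)}\,f(e^{-2\pi iy/N}U')\rangle$. We expand $f$ in the spherical functions $\phi_\lambda$ of the ensemble, which are Jack polynomials of parameter $b$ normalized to one at the identity. Their product formula states that the average of $\phi_\lambda(U')$ over $Q$ is $\phi_\lambda(U)\phi_\lambda(S)$. Orthogonality then gives

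$$Z_N=\sum_\lambda p_\lambda\,\phi_\lambda\big(e^{-2\pi iy/N}S\big),\qquad p_\lambda=\frac{|\langle f\bar\phi_\lambda\rangle|^2}{\langle|\phi_\lambda|^2\rangle}.\tag{23}$$

A second step $P$ contributes a further factor $\phi_\lambda(P)$, once its mean phase is removed.

The inverse norm of $\phi_\lambda$ is the dimension of the corresponding representation. By Weyl's formula it is proportional to $\prod_{i<j}(\ell_i-\ell_j)^\beta$. Kadell's integral [12] states that $\langle f\bar\phi_\lambda\rangle$ is proportional to $\prod_i\Gamma(\ell_i-\ell_1^0-\alpha)/\Gamma(\ell_i+\ell_1^0+1-\alpha)$. This gives (8), and $\sum p_\lambda=1$ because $|f|=1$.

These weights are Olshanski's $zw$-measures [13]. They are coherent, meaning that $\sum_\lambda p_\lambda\phi_\lambda(z_1,\dots,z_r,1,\dots,1)$ is independent of $N\ge r$. Indeed, the number of levels that a rank-$r$ perturbation moves through zero phase depends only on an $r\times r$ block of $i(1+U)/(1-U)$. The Lorentzian law of that block is independent of $N$ [14].

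The labels $\lambda$ for all $N$ can therefore be placed on one probability space, linked by the Jack branching rule. The Fourier coefficients of $\phi_\lambda(z_1,\dots,z_r,1,\dots,1)$ are then nonnegative backward martingales with sum one, as in the method of Vershik and Kerov. They converge almost surely and in mean, so their limits also sum to one. The functions themselves thus converge uniformly, almost surely.

We now use Theorems 1.1 and 1.2 of Okounkov and Olshanski [15]. They state that uniform convergence for every $r$ is equivalent to each of two conditions:

- The Taylor coefficients at the identity converge.
- The rows, columns and total sizes of the positive and negative parts of $\lambda$ converge after division by $N$.

The limit is $\prod_j\Phi(z_j)$. In the positive part, a row of length $AN$ contributes $[1-A(z-1)/b]^{-b}$ to $\Phi(z)$, a column of length $BN$ contributes $1+B(z-1)$, and the remaining $CN$ boxes contribute $e^{C(z-1)}$. The negative part contributes the same factors with $1/z$ in place of $z$.

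For smooth $g$, consider $\Lambda[g]=\lim b\sum_i[g(\kappa_i)-g(\kappa_i^0)]$ along such a sequence. A box in row $i$ and column $j$ of the positive part adds $(2/N)\,g'(1+2j/bN-2i/N)+O(N^{-2})$. Hence

$$\Lambda[g]=\sum_{\rm rows}b\big[g(1+2A/b)-g(1)\big]+\sum_{\rm columns}\big[g(1)-g(1-2B)\big]+2Cg'(1),\tag{24}$$

plus the same terms for the negative part with $\kappa\to-\kappa$. Comparing factors, we find $\ln\Phi(e^{2i\delta})=\Lambda[-\ln(\cos\delta-i\kappa\sin\delta)]$. We write this as $\sum_dc_d\delta^d$, so that $c_1=\Lambda[i\kappa]$ and $c_2=-\Lambda[\kappa^2]/2$.

The theorem covers fixed rank, and we extend it to the general case (3) by the method of moments. As a function of $\tau$, $\phi_\lambda(e^{-2\pi i\tau y/N}S^\tau)$ is a characteristic function. Its $d$th Taylor coefficient is a symmetric polynomial of degree $d$ in the phases, hence a polynomial in their power sums $\sigma_1,\dots,\sigma_d$. The coefficients of that polynomial can be read off with only $d$ nonzero phases. By the theorem they converge to those of $\exp\sum_dc_d\sigma_d\tau^d$.

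By (3) the power sums also converge: $\sigma_1=-\pi y$, $\sigma_2\to b\pi^2x^2+\sum\delta_j^2$, and $\sigma_d\to\sum\delta_j^d$ for $d\ge3$. The limiting series is that of a characteristic function analytic near $\tau=0$. Convergence therefore holds for all real $\tau$, and at $\tau=1$ it reads

$$\phi_\lambda\big(e^{-2\pi iy/N}S\big)\to e^{-\pi yc_1+b\pi^2x^2c_2}\prod_j\Phi(e^{2i\delta_j})e^{-c_1\delta_j}=e^{\Lambda[\ln\psi]}.\tag{25}$$

The product in (9) has the same limit. It is bounded by one in modulus, because $|\psi|$ is nonincreasing in $|\kappa|$ and the $\kappa_i^0$ are the $N$ lattice points nearest the origin. Since also $|\phi_\lambda|\le1$, dominated convergence shows that $Z_N$ tends to (9).

For $\beta=2$ the $\phi_\lambda$ are normalized Schur functions, and $p_\lambda=|\det f_{\ell_i-\ell_j^0}|^2$. Here $f_n=e^{i\pi\alpha}\sin\pi\alpha/[\pi(\alpha-n)]$ are the Fourier coefficients of $e^{i\alpha\theta}$. By the Cauchy–Binet formula the sum in (9) is the determinant of

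$$\frac{\sin^2\pi\alpha}{\pi^2\,\psi(\kappa_j^0)}\sum_{\ell\in\ell_1^0+\mathbb Z}\frac{\psi(2\ell/N)}{(\ell-\ell_i^0-\alpha)(\ell-\ell_j^0-\alpha)},\qquad 1\le i,j\le N .\tag{26}$$

Put $p=\kappa_i^0+2\alpha/N$ and $q=\kappa_j^0+2\alpha/N$, and expand in divided differences:

$$\psi(\kappa)=\psi(p)+\psi[p,q](\kappa-p)+\psi[\kappa,p,q](\kappa-p)(\kappa-q).$$

The first term gives $\delta_{ij}\,\psi(q)/\psi(\kappa_j^0)$, and the product of these diagonal entries tends to $[\psi(1)/\psi(-1)]^\alpha$. The second is summed by $\sum_n(n-\alpha)^{-1}=-\pi\cot\pi\alpha$. The third is a Riemann sum, dominated by $C/(1+\kappa^2)$ when $\kappa$ and $-\kappa$ are paired. The last two terms add up to $(2/N)K(p,q)+o(1/N)$, uniformly in $i$ and $j$. With Hadamard's inequality this gives (10).

It remains to pass to the limit in (11), (20) and (21). Along $S^{\tau/2}US^{\tau/2}$, which stays in the ensemble, the level velocity is $(N/\pi)\sum_j\delta_j^{(N)}|v_j|^2$ with $v$ a uniform unit vector. Hence $D_0$ has a fourth moment bounded uniformly in $N$. So has a level spacing, which is the displacement under one full turn of a probe. This dominates the $y$ integral in (11).

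The bounded pair correlation of the ensemble implies that $D_n\to\pm\infty$ in probability as $n\to\pm\infty$, uniformly in $N$. By (22), $\nu(y)$ is then uniformly integrable. Thus $F_n$ converges to (11), with or without probes. Because this holds for every sequence (3), a diagonal argument shows that the limit is continuous in the perturbation, with convergence understood as in (3).

The power series (19) are uniformly bounded on the unit disk, so their coefficients converge too. The bound (18) allows the limit to be taken inside (20). We also have $0\le\mu_m\le\mu_1$, and $\mu_1(n)$ sums to one over a period. Any limit point of $\mu_m(n)$ is therefore summable in $n$, and is fixed uniquely by its second difference. Multiplying that difference by $L-|n|$ and summing over $|n|<L$ gives $\mu_m(L)+\mu_m(-L)-2\mu_m(0)$. This proves (14) and its error bound.

In (21), the probes cancel at $s=1$, while at $s=0$ they append the phases $\pm\chi$. A weak pair of phases therefore raises $F_n$ by $2\chi^2\mu_1(n)/b\pi^2+O(\chi^{7/3})$. By uniformity, $\mu_1$ has a limit and is continuous in the perturbation. Now append $J$ such pairs and let $\chi\to0$ with $2J\chi^2/b\pi^2$ fixed. By (3) this increases $x^2$ by that fixed amount, while the total error $J\chi^{7/3}$ vanishes. The resulting Riemann sum gives (12). This relation is an analogue of Chatterjee's interpolation formula linking eigenvalue variance to eigenvector overlap [16].

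Several known results serve as checks. For $S=1$, Eq. (10) reduces to the sine-kernel determinant. For one scatterer with $0<\delta<\pi/2$ and $y=-\delta/\pi$, the kernel has rank one and $\det(1+K)=1+(e^{-2\pi i\alpha}-1)\delta/\pi$, as interlacing requires. The weights (6) give $\sum ma_m=7/4$ for $\beta=1$ and $3/2$ for $\beta=2$. These are the ratios of the short-distance coefficients of asymmetric and symmetric dots in Ref. [3]. Finally, (12) turns the growth $F_0\simeq(2/\pi^2)\ln x$ of Ref. [7] into the width-correlator tail $1/\pi^2x^2$ of Ref. [4].

For extended perturbations, (7) contains $x$ alone. One-parameter universality thus holds for every spectrum of $S$ whose largest phase tends to zero. Equations (4), (12) and (14) then give the curves that Ref. [3] fitted.

For any perturbation and any leads, Jensen's inequality and (4) give

$$\sum_ma_m\,\mu_1(0)^m\le c_G\le\mu_1(0).\tag{27}$$

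The symmetric dot is therefore the most strongly correlated. Moreover $a_1>0$, because $G$ increases with the widths. The known $x^{-2}$ decay of the width correlator thus carries over, within constant factors, to all leads. Ref. [4] observed this numerically for identical leads and left it unproved. It excludes the $x^{-4}$ tail of the squared Lorentzian.

For local perturbations the scaled distance no longer suffices. With $x=0$ and finitely many scatterers, $\psi$ is an exponential times a rational function. Closing the contour in (10) then shows that $K$ is similar to a sine kernel plus a term of finite rank. As the strength of one point scatterer runs from $-\infty$ to $+\infty$, its phase advances by $\pi$ and $u_k'=u_{k+1}$. The correlator is then exactly zero at the scaled distance $\sqrt{2/\beta}$, where the symmetric-dot fits of Ref. [3] still give about $0.1$.

In conclusion, we have expressed the parametric statistics of conductance peak heights through those of level positions, and evaluated both for an arbitrary perturbation and arbitrary leads. The universality classes are labelled by one distance $x$ and a set of phase shifts. For $\beta=2$ the answer is built from the Fredholm determinant (10). For $\beta=1$ it is built from the convergent limit (9), which we have not reduced further. The same overlap moments govern wavefunction intensities in a microwave cavity perturbed by an adjustable scatterer.
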